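\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\CKh}{CKh}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\title{Periodic links and counterexamples to the wrapping conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the wrapping conjecture of Hoste and Przytycki, which predicts that the degree of the Kauffman bracket of a link in a solid torus equals its wrapping number. Every even wrapping number is attained by a link with the bracket of a trivial link, and every odd one by a knot whose bracket has degree one. As a consequence, equivariant Jones polynomials give no upper bound for the wrapping number of a periodic link around its axis. We also construct families of periodic knots on which these polynomials are constant, while equivariant Khovanov homology recovers the wrapping number.
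\end{abstract}

\maketitle

\section{Introduction}

An \emph{$m$-periodic link} is a link in $S^3$ which is preserved by a rotation of order $m$ and misses the axis. The exterior of the axis is a solid torus, and so is its quotient by the rotation. Thus a periodic link and its quotient are both \emph{annular links}, i.e. links in a solid torus. The simplest geometric invariant of an annular link is its \emph{wrapping number}, the least number of points in which it meets a meridian disk.

The periodicity criteria of Murasugi, Przytycki and Traczyk \cite{Mur,Prz,Tra} show that the Jones polynomial is sensitive to such a symmetry. Politarczyk refined them by means of equivariant Khovanov homology \cite{Pol1} and its Euler characteristics, the equivariant Jones polynomials \cite{Pol2}. Later, Stoffregen and Zhang \cite{SZ} and Borodzik, Politarczyk and Silvero \cite{BPS} proved that Khovanov homology of a periodic link localizes to annular Khovanov homology of the quotient. How much these invariants know about the position of a link around its axis is therefore a question about the annular Kauffman bracket and its categorification.

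The annular bracket is a polynomial in the class $z$ of the core, and its degree is at most the wrapping number. In 1995 Hoste and Przytycki \cite{HP} conjectured that the two numbers are always equal. This is the \emph{wrapping conjecture}. Together with its weaker analogue for annular Khovanov homology, it has been verified for various families of links, see \cite{Mar,DZ}. Xie and Zhang \cite{XZ} proved that annular Khovanov homology detects wrapping number zero. We are not aware of an earlier counterexample.

In this paper we show that the wrapping conjecture is false, with an unbounded error.

Firstly, for every $r\ge1$ we construct a three-component annular link with wrapping number $2r$ whose normalized bracket is that of the trivial link in a ball. All of its periodic covers have the equivariant Jones polynomials of periodic unlinks (Theorem~\ref{thm:links}). It follows that the degree $d$ and the wrapping number $w$ of a link satisfy no relations other than the obvious ones, $0\le d\le w$ and $d\equiv w \pmod 2$.

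Secondly, we show that every such pair with $d\ge1$ is realized by a knot, and that annular Khovanov homology detects the wrapping number of these knots (Theorem~\ref{thm:knots}). As an application, for every odd $w\ge 3$ and every prime $p$ we obtain a sequence of $p$-periodic knots with the same equivariant Jones polynomials, whose equivariant Khovanov homology groups determine $w$ (Theorem~\ref{thm:twist}).

Each construction starts from a known cancellation. The first uses a special case of the identity with which Eliahou, Kauffman and Thistlethwaite \cite{EKT} produced links with trivial Jones polynomial. We prove this case directly. The second starts from Bigelow's theorem \cite{Big} that the Burau representation of $B_5$ is not faithful, which builds on \cite{Moo,LP}. A cabling recursion turns one element of the kernel into the cancellation of all coefficients of the bracket but the lowest, and a theorem of Khovanov and Seidel \cite{KS} controls the wrapping number. We do not settle the case $d=0$ for knots, nor the homological version of the conjecture.

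Section~\ref{sec:bracket} recalls the annular bracket and relates it to equivariant Jones polynomials. The links are constructed in Section~\ref{sec:links}. In Section~\ref{sec:akh} we study the top grading of annular Khovanov homology, and Section~\ref{sec:knots} contains the construction of the knots. Section~\ref{sec:twist} is devoted to equivariant Khovanov homology. The facts that we need about the Burau representation are collected in the appendix.

\section{Kauffman bracket of a periodic link}\label{sec:bracket}

Let us begin with the geometric invariant.

\begin{defn}
The \emph{wrapping number} $\wrap(L)$ of an annular link $L$ is the minimal number of points in a transverse intersection of $L$ with a meridian disk. If $L$ is oriented, its \emph{winding number} is the algebraic intersection number with such a disk. We denote by $L^{(m)}$ the preimage of $L$ in the $m$-fold cyclic cover of the solid torus. It is an $m$-periodic link with quotient $L$.
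\end{defn}

An \emph{$(a,b)$-tangle} is a tangle diagram with $a$ endpoints at the bottom and $b$ at the top. We write $ST$ for $S$ stacked on top of $T$, and $S\otimes T$ for $S$ placed to the left of $T$. The tangle $1_n$ consists of $n$ vertical strands. The crossingless $(n-2,n)$-tangle $\cu_i$ joins the top points $i$ and $i+1$, and its other strands run from bottom to top. Its reflection is $\ca_i$, and $e_i=\cu_i\ca_i$.

The closure of a $(w,w)$-tangle $T$ in the annulus is denoted by $\widehat T$. If $L=\widehat T$, then $L^{(m)}$ is the closure of $T^m$. Cutting along a meridian disk shows that $\wrap(L)$ is the least $w$ for which $L$ is the closure of a $(w,w)$-tangle.

Let $\TL(a,b)$ be the free $\Z[A^{\pm1}]$-module on crossingless $(a,b)$-tangles without closed components. The Kauffman bracket $\br{T}\in\TL(a,b)$ is obtained by applying the rule
\[
\br{\sigma_i^{\pm1}}=A^{\pm1}\,1_n+A^{\mp1}e_i
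\]
at every crossing and replacing every circle by $\delta=-A^2-A^{-2}$. It respects both products and is invariant under the second and third Reidemeister moves. A positive curl multiplies it by $-A^3$. The smoothing with coefficient $A$ is the \emph{$0$-smoothing}, and the other one is the \emph{$1$-smoothing}.

For a diagram of an annular link $L$ we replace contractible circles by $\delta$ and essential circles by $z$. The result is a nonzero element of $\Z[A^{\pm1}][z]$. Its degree in $z$ is an invariant of $L$, denoted by $\deg L$. The wrapping conjecture asserts that $\deg L=\wrap(L)$.

\begin{defn}
A \emph{through strand} of a tangle is a strand joining the bottom to the top. Let $\cF_d\subset \TL(a,b)$ be spanned by the basis elements with at most $d$ through strands. For a $(w,w)$-tangle $T$, let $\varepsilon(T)$ be the coefficient of $1_w$ in $\br{T}$.
\end{defn}

Stacking cannot increase the number of through strands. Hence $\cF_d$ is preserved by multiplication on either side, and $\varepsilon(ST)=\varepsilon(S)\varepsilon(T)$. If $T$ is a braid, then $\varepsilon(T)$ is a power of $A$.

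\begin{lemma}\label{lem:degree}
Let $T$ be a $(w,w)$-tangle.
\begin{enumerate}
\item If $\br T\in\cF_d$, then $\deg\widehat T\le d$. Moreover, $\deg\widehat T\equiv w\pmod 2$.
\item The coefficient of $z^w$ in the bracket of $\widehat T$ is $\varepsilon(T)$.
\item If $K$ is an annular knot with winding number $\lambda$, then $\deg K\ge|\lambda|$.
\end{enumerate}
In particular, $\deg L\le\wrap(L)$, and these two numbers have the same parity.
\end{lemma}

\begin{proof}
A basis element with $d$ through strands is the product of a $(d,w)$-tangle and a $(w,d)$-tangle. Its closure thus meets some arc joining the two boundary circles of the annulus in $d$ points. An essential circle meets this arc an odd number of times, and a contractible circle an even number of times. This gives (1) and (2).

At $A=-1$ the bracket is unchanged by crossing changes and curls, so it depends only on the free homotopy class of $K$. If $\lambda\neq0$, this class contains a closed $|\lambda|$-braid, and (3) follows from (2).
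\end{proof}

Let $D$ be a diagram of an oriented annular link $L$ with $n_+$ positive and $n_-$ negative crossings. For a smoothing $s$ of $D$, let $|s|$ be the number of $1$-smoothed crossings, and let $c(s)$ and $c'(s)$ be the numbers of contractible and essential circles. The \emph{annular Jones polynomial} is
\begin{equation}\label{eq:jones}
J_L(q,z)=\sum_s(-1)^{|s|-n_-}q^{|s|+n_+-2n_-}(q+q^{-1})^{c(s)}z^{c'(s)}.
\end{equation}
For $q=-A^{-2}$ it equals $(-A^3)^{n_--n_+}\br D$.

Let us now recall the equivariant theory from \cite{Pol1,Pol2}. The group $\Z_m$ acts on the Khovanov complex $\CKh(D;R)$ of an $m$-periodic diagram $D$ by permuting the generators up to sign. If $g\in\Z_m$ preserves a smoothing, this sign is the product of the signs of the permutations which $g$ induces on the $1$-smoothed crossings and on the negative crossings. \emph{Equivariant Khovanov homology} with coefficients in an $R[\Z_m]$-module $M$ is
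\[
\Kh^{*,*}_{\Z_m}(D;M)=\Ext^{*,*}_{R[\Z_m]}(M,\CKh(D;R)).
\]
The \emph{equivariant Jones polynomials} are its graded Euler characteristics for $R=\Q$ and $M$ irreducible. The next proposition is a version of the state count behind Murasugi's congruence \cite{Mur}.

\begin{prop}\label{prop:trace}
The equivariant Jones polynomials of $L^{(m)}$ are determined by the polynomials $J_{L^{(k)}}$, where $k\mid m$.
\end{prop}

\begin{proof}
Since $\Q[\Z_m]$ is semisimple, it suffices to determine the graded trace of each $g\in\Z_m$ on the Khovanov complex of a periodic diagram $D$ of $L^{(m)}$. Let $\ell$ be the order of $g$. We claim that
\[
\sum_{i,j}(-1)^iq^j\tr\bigl(g\mid\CKh^{i,j}(D;\Q)\bigr)=J_{L^{(m/\ell)}}(q^\ell,q+q^{-1}).
\]
Only the $g$-invariant smoothings contribute. They are the lifts of the smoothings $s$ of the quotient diagram $D/g$, and we let $n_\pm$ refer to this diagram. A contractible circle of $s$ lifts to $\ell$ cyclically permuted circles, which contribute $q^\ell+q^{-\ell}$. An essential circle lifts to one circle, which contributes $q+q^{-1}$. The grading shift is $q^{\ell(|s|+n_+-2n_-)}$, and the sign is
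\[
(-1)^{\ell(|s|-n_-)}(-1)^{(\ell-1)(|s|+n_-)}=(-1)^{|s|-n_-}.
\]
The claim follows by comparison with \eqref{eq:jones}.
\end{proof}

\section{Links with trivial bracket}\label{sec:links}

In this section we work with $(2,2)$-tangles and write $\sigma=\sigma_1$ and $e=e_1$. Let $\rho$ denote the rotation of a $(2,2)$-tangle by a quarter turn. It acts on $\TL(2,2)$ by exchanging $1_2$ and $e$. If $\br T=a\,1_2+b\,e$, put
\[
[T]=(a+\delta b,\;a).
\]
This pair determines $\br T$, and $[ST]=[S][T]$ with coordinatewise multiplication.

Let $O$ consist of two vertical strands and a circle around them, which passes over both strands and returns under both. Let $E$ be obtained from $O$ by replacing the circle with two parallel circles and inserting the braid $\sigma^3$ into this parallel pair. Thus $E$ consists of two vertical strands encircled by a trefoil. Define
\[
W=\sigma^{-3}\,\rho(\sigma^{-3}E),\qquad W'=\sigma^{-3}\,\rho(\sigma^{-3}).
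\]
The tangle $W'$ is what remains of $W$ when the trefoil is deleted. The first formula below is the identity which we take from \cite{EKT}.

\begin{lemma}\label{lem:W}
We have $\br W=-A^9\delta\cdot1_2$ and
\[
[W']=(A^4+A^{12}-A^{16},\;A^{-4}-1+A^4).
\]
\end{lemma}

\begin{proof}
Expanding the crossings gives $\br{\sigma^3}=A^3\,1_2+b\,e$, where $b=A-A^{-3}+A^{-7}$ satisfies $\delta b=-A^{3}-A^{-9}$. Hence
\[
[\sigma^{3}]=(-A^{-9},A^3),\qquad[\rho(\sigma^3)]=(b+\delta A^3,\;b).
\]
We also have the standard formula $\br O=-(A^6+A^{-6})1_2-(A^2-A^{-2})^2e$, that is, $[O]=(\delta,-A^6-A^{-6})$.

Let us resolve the three crossings of the trefoil in $E$. The term $1_2$ gives two parallel encircling circles. The term $e$ gives one circle, which can be pulled off the strands by second Reidemeister moves. Therefore $\br E=A^3\br O^2+\delta b\,1_2$, and
\begin{align*}
[E]&=\bigl(A^3\delta^2+\delta b,\;A^3(A^6+A^{-6})^2-A^3-A^{-9}\bigr)\\
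&=\bigl(\delta(b+\delta A^3),\;A^{15}+A^3\bigr)=\delta\,\bigl(b+\delta A^3,\;-A^{12}b\bigr).
\end{align*}
Multiplying by $[\sigma^{-3}]=(-A^9,A^{-3})$, we obtain $\br{\sigma^{-3}E}=-A^9\delta\br{\rho(\sigma^3)}$. We now apply $\rho$ and multiply by $\br{\sigma^{-3}}$ to get the first formula.

For the second one, replacing $A$ by $A^{-1}$ above gives
\[
[\rho(\sigma^{-3})]=(-A^{-5}-A^3+A^7,\;A^{-1}-A^3+A^7),
\]
and it remains to multiply by $(-A^9,A^{-3})$.
\end{proof}

\begin{ex}
The closure of $\rho(W)$ is a two-component annular link with bracket $-A^9\delta^2$, so its degree is zero. The two coordinates of $[W']$ differ, so $\varepsilon(\rho(W'))\ne0$. Hence one of the components has degree two, and the link has wrapping number two.
\end{ex}

\begin{thm}\label{thm:links}
For all $r\ge1$ and $f\ge0$ there is an oriented annular link $L$ with $f+3$ components such that, for every $m\ge1$,
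\[
J_{L^{(m)}}(q,z)=(q+q^{-1})^{3m}z^f,\qquad\wrap(L^{(m)})=f+2r.
\]
The equivariant Jones polynomials of $L^{(m)}$ are those of the $m$-periodic unlink with three free orbits of components and $f$ invariant components.
\end{thm}

\begin{proof}
Let $Z=\rho(W^2)$, so that $\br Z=A^{18}\delta^2e$ by Lemma~\ref{lem:W}. Let $\gamma\in B_{2r}$ be obtained from $\sigma_1\cdots\sigma_{r-1}\in B_r$ by replacing each strand with two parallel strands. We take $L=\widehat T$, where
\[
T=\bigl(\gamma\,(Z\otimes1_{2r-2})\bigr)\otimes1_f.
\]
The two arcs of $Z$ join the same endpoints as those of $e$. So $L$ consists of $f$ cores, two trefoils and one further component, which we call the \emph{long} one.

To compute the bracket of $L^{(m)}$, replace the $m$ copies of $Z$ by $e$. Apart from the cores, the resulting diagram is the boundary of $m$ strips. Shrinking the strips by second Reidemeister moves leaves $m$ contractible circles. Thus the bracket is $(A^{18}\delta^3)^mz^f$.

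Next we compute the writhe. Orient the long component. The two strands of each parallel pair in $\gamma$ have opposite orientations, so $\gamma$ contributes $0$. In each copy of $W$ one arc runs up and the other runs down. Hence the upper factor $\sigma^{-3}$ has oppositely oriented strands and contributes $3$. The arcs of $\rho(\sigma^{-3}E)$ join opposite corners, one running up and one down, so they run in the same horizontal direction. Hence the other factor $\sigma^{-3}$ contributes $-3$. We orient the two trefoils oppositely, so that the contributions of their crossings with the long component cancel. Each trefoil has three positive crossings of its own.

The writhe of $L^{(m)}$ is therefore $6m$, and
\[
J_{L^{(m)}}=(-A^3)^{-6m}(A^{18}\delta^3)^mz^f=(q+q^{-1})^{3m}z^f.
\]
The covers of the crossingless diagram with three contractible and $f$ essential circles have the same polynomials. The last assertion of the theorem thus follows from Proposition~\ref{prop:trace}.

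Finally, let $T'$ be obtained from $T$ by deleting the trefoils, and write $[W']=(u,v)$. By Lemma~\ref{lem:W} we have $u\neq\pm v$, so
\[
\varepsilon(\rho(W'^2))=(u^2-v^2)/\delta\ne0.
\]
Hence $\varepsilon(T'^m)\ne0$. By Lemma~\ref{lem:degree} the closure of $T'^m$ has wrapping number at least $f+2r$. It is a sublink of $L^{(m)}$, which is the closure of a tangle with $f+2r$ endpoints at the bottom. So $\wrap(L^{(m)})=f+2r$.
\end{proof}

\begin{cor}
An annular link of degree $d$ and wrapping number $w$ exists if and only if $0\le d\le w$ and $d\equiv w\pmod2$.
\end{cor}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:degree}. For $d<w$ apply Theorem~\ref{thm:links} with $f=d$ and $m=1$. For $d=w$ take a crossingless link.
\end{proof}

\section{Annular Khovanov homology}\label{sec:akh}

In Section~\ref{sec:links} the wrapping number was detected by a sublink. For knots we will use annular Khovanov homology instead.

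\subsection{The top annular grading}

A generator of the Khovanov complex is a smoothing whose circles are labelled by the elements $1$ and $X$ of $\mathcal A=\Z[X]/(X^2)$. Its \emph{annular grading} $k$ is the number of essential circles labelled $1$ minus the number of those labelled $X$. The homology $\AKh^{i,j,k}(L)$ of the part of the differential which preserves $k$ is an invariant of the annular link $L$, see \cite{APS,Rob}. A smoothing of the closure of a $(w,w)$-tangle has at most $w$ essential circles, so
\begin{equation}\label{eq:bound}
\AKh^{*,*,k}(L)=0\quad\text{for }k>\wrap(L).
\end{equation}

\begin{defn}
For a $(w,w)$-tangle $T$, let $C(T)$ be the part of the annular Khovanov complex of $\widehat T$ in annular grading $w$. Let $h(T)$ be the total dimension of its rational homology.
\end{defn}

The generators of $C(T)$ are the smoothings of $T$ which have $w$ through strands, with each closed circle labelled $1$ or $X$. Saddles act as follows.
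\begin{enumerate}
\item A saddle involving only closed circles acts by the multiplication of $\mathcal A$, or by the comultiplication $1\mapsto1\otimes X+X\otimes1$, $X\mapsto X\otimes X$.
\item Merging a circle into a through strand acts on its label by $1\mapsto1$, $X\mapsto0$.
\item A circle which splits off a through strand receives the label $X$.
\item A saddle between two different through strands acts by zero.
\end{enumerate}
The following properties are well known, compare \cite{GW}.

\begin{lemma}\label{lem:h}
For $(w,w)$-tangles $S$ and $T$ we have $h(ST)=h(S)h(T)$ and $h(T\otimes1_k)=h(T)$. If $T$ is a braid, then $h(T)=1$. If $h(T)>0$, then $\wrap(\widehat T)=w$.
\end{lemma}

\begin{proof}
A smoothing of $ST$ has $w$ through strands exactly when both of its halves do. The description above then gives $C(ST)\cong C(S)\otimes C(T)$ and $C(T\otimes1_k)\cong C(T)$, up to grading shifts. The complex of a braid has a single generator. The last claim follows from \eqref{eq:bound}.
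\end{proof}

\subsection{Tangles with one cup and one cap}

The braid group $B_n$ acts on isotopy classes of arcs in a disk with $n$ punctures on its horizontal diameter. Let $\alpha_i$ be the segment joining the punctures $i$ and $i+1$. For two arcs with no common endpoint, let $I(\alpha,\beta)$ be their geometric intersection number.

Let us recall the result of \cite{KS} that we need. Let $\Lambda$ be the integral path ring of the quiver with vertices $0,\dots,n-1$ and arrows $(a|a\pm1)$, modulo the relations
\[
(a-1|a|a+1)=(a+1|a|a-1)=(0|1|0)=0,\qquad(a|a+1|a)=(a|a-1|a).
\]
For $a\ge 1$ let $(a)$ be the constant path and $X_a=(a|a-1|a)$. Let $U_c=\Lambda(c)\otimes_\Z(c)\Lambda$. To $\sigma_c$ one assigns the complex of bimodules $U_c\to\Lambda$ given by multiplication. To $\sigma_c^{-1}$ one assigns the complex $\Lambda\to U_c$ which sends $1$ to
\[
g_c=(c)\otimes X_c+X_c\otimes(c)+\sum_{a=c\pm1}(a|c)\otimes(c|a).
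\]
For a braid word $\tau$, let $R_\tau$ be the corresponding tensor product over $\Lambda$. Theorem~1.1 of \cite{KS} says that the rational homology of $(j)R_\tau(i)$ has total dimension $2I(\alpha_j,\tau\alpha_i)$.

The relation of these complexes to annular Khovanov homology goes back to \cite{AGW}. We verify it in the form that we use.

\begin{prop}\label{prop:KS}
Let $\tau\in B_n$, and suppose that $\alpha_j$ and $\tau\alpha_i$ have no common endpoint. Then $h(\ca_j\,\tau\,\cu_i)=2I(\alpha_j,\tau\alpha_i)$.
\end{prop}

\begin{proof}
The group $C(\ca_a\cu_b)$ is $\mathcal A$ for $a=b$, is $\Z$ for $|a-b|=1$, and is zero otherwise. We identify it with $(a)\Lambda(b)$. In the first case $1$ and $X$ correspond to $(a)$ and $X_a$. In the second case the generator corresponds to $(a|b)$. A smoothing of our tangle has the form $\ca_je_{c_1}\cdots e_{c_k}\cu_i$, and its group is
\[
C(\ca_j\cu_{c_1})\otimes C(\ca_{c_1}\cu_{c_2})\otimes\dots\otimes C(\ca_{c_k}\cu_i)
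=(j)\,U_{c_1}\otimes_\Lambda\dots\otimes_\Lambda U_{c_k}\,(i).
\]

Consider the saddle from $\ca_ae_c\cu_b$ to $\ca_a\cu_b$. Its source and target are both nonzero in only three cases.
\begin{itemize}
\item If $a=b=c$, it is the multiplication of $\mathcal A$.
\item If one of $a,b$ equals $c$ and the other is $c\pm1$, it merges a circle into a through strand.
\item If $a=b=c\pm1$, it splits off a circle, so it sends $(a|c)\otimes(c|a)$ to $X_a$.
\end{itemize}
In each case this is the multiplication of $\Lambda$.

The opposite saddle is the comultiplication in the first case. In the second case it is $(a|c)\mapsto(a|c)\otimes X_c$ or $(c|b)\mapsto X_c\otimes(c|b)$. In the third case it is $(a)\mapsto(a|c)\otimes(c|a)$, $X_a\mapsto0$. So it is always the map $y\mapsto yg_c$.

Thus, up to grading shifts, $C(\ca_j\tau\cu_i)$ is isomorphic to $(j)R_{\bar\tau}(i)$, where $\bar\tau$ is obtained from $\tau$ by switching all crossings. The reflection of the disk in its horizontal diameter fixes the arcs $\alpha_i,\alpha_j$ and conjugates $\bar\tau$ to $\tau$. Hence $I(\alpha_j,\bar\tau\alpha_i)=I(\alpha_j,\tau\alpha_i)$, and the theorem of Khovanov and Seidel finishes the proof.
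\end{proof}

\section{Knots with bracket of prescribed degree}\label{sec:knots}

Our goal in this section is the following theorem.

\begin{thm}\label{thm:knots}
Let $1\le d\le w$ and $d\equiv w\pmod2$. There is an annular knot $K$ with winding number $d$ such that
\[
\deg K=d,\qquad\wrap(K)=w,\qquad\AKh^{*,*,w}(K;\Q)\ne0.
\]
\end{thm}

Before giving the proof, let us show the underlying cancellation on a link with ten crossings. The braid comes from Bigelow's element of the Burau kernel for $B_6$, see \cite{Big}. The example is not needed later.

\begin{ex}
Consider the $(4,4)$-tangle
\[
T=\ca_3\,(\sigma_2^{-1}\sigma_1^{3}\sigma_2^{-1})(\sigma_4\sigma_5^{-3}\sigma_4)\,\cu_3,
\]
and put $x=A^{-2}$. Then $A^{-3}\br{\sigma_1^3}=1+c(x)e_1$, where $c(x)=x-x^3+x^5$. The terms $e_1$, $e_1e_2$ and $e_2e_1$ cannot contribute to $\varepsilon(T)$. Modulo these terms, $A^{-1}\br{\sigma_2^{-1}\sigma_1^3\sigma_2^{-1}}$ equals $1+y(x)e_2$, where
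\[
y(x)=2x^{-1}+x^{-2}(\delta+c(x))=x^3-x+2x^{-1}-x^{-3}.
\]
In the same way the second factor gives $1+y(x^{-1})e_4$. Therefore
\[
\varepsilon(T)=\delta+y(x)+y(x^{-1})=0,
\]
and $\deg\widehat T\le2$.

The second and fifth strands of the braid close up to two components, each with winding number one. Deleting them leaves the tangle $\ca_2\sigma_1^3\sigma_3^{-3}\cu_2$, for which $\varepsilon=\delta+c(x)+c(x^{-1})\neq0$. Thus $\wrap(\widehat T)=1+1+2=4$.
\end{ex}

By Proposition~\ref{prop:burau} there is a pure braid $\kappa\in B_5$ such that
\begin{equation}\label{eq:kappa}
\br{\ca_2\,\kappa\,\cu_4}\in\cF_1,\qquad I(\alpha_2,\kappa\alpha_4)>0.
\end{equation}
Fix a diagram of $\kappa$.

\begin{defn}
For odd $n\ge1$, let $\kappa_n\in B_{n+4}$ be obtained from $\kappa$ by replacing the first strand with $n$ parallel strands. Define an $(n+2,n+2)$-tangle $S_n$ and an $(n,n)$-tangle $T_n$ by
\[
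S_n=\ca_{n+1}\,\kappa_n\,\cu_{n+3},\qquad T_1=1_1,\qquad T_{n+2}=S_n\,(T_n\otimes1_2).
\]
\end{defn}

\begin{lemma}\label{lem:T1}
For every odd $n$ we have $\br{T_n}\in\cF_1$.
\end{lemma}

\begin{proof}
Let $Y$ be a crossingless $(1,n)$-tangle. The first $n$ strands of $S_n$ form a band running from the bottom to the top. We can slide $Y$ along this band by second and third Reidemeister moves, which gives
\[
\br{S_n(Y\otimes1_2)}=\br{(Y\otimes1_2)S_1}.
\]
The right-hand side lies in $\cF_1$, because $\br{S_1}\in\cF_1$ by \eqref{eq:kappa}.

The lemma is clear for $n=1$. If it holds for $n$, then $\br{T_n}$ is a linear combination of products $YY'$, with $Y$ as above and $Y'$ a crossingless $(n,1)$-tangle. Hence $\br{T_{n+2}}$ is a linear combination of the elements $\br{S_n(Y\otimes1_2)}(Y'\otimes1_2)$, all of which lie in $\cF_1$.
\end{proof}

\begin{lemma}\label{lem:T2}
For every odd $n$ we have $h(T_n)>0$.
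\end{lemma}

\begin{proof}
By Lemma~\ref{lem:h} it is enough to show that $h(S_n)>0$. By Proposition~\ref{prop:KS} this means that $\alpha_{n+1}$ and $\kappa_n\alpha_{n+3}$ cannot be made disjoint. Filling in all but one of the first $n$ punctures turns $\kappa_n$ into $\kappa$, and turns these two arcs into $\alpha_2$ and $\kappa\alpha_4$. Disjoint arcs would remain disjoint, contrary to \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Let $n=w-d+1$. Choose a braid $\tau\in B_w$ which joins the bottom point $1$ to the top point $w$, and the bottom point $i$ to the top point $i-1$ for $i\ge2$. Put
\begin{equation}\label{eq:P}
P=\tau\,(T_n\otimes1_{d-1}),\qquad K=\widehat P.
\end{equation}

Let us check that $K$ is a knot. Since $\kappa$ is pure, induction shows that $T_n$ has no closed components, has one through strand joining the two points $1$, and joins the pairs $(2,3),\dots,(n-1,n)$ both at the bottom and at the top. Hence $P$ joins these pairs at the bottom, and the pairs $(1,2),\dots,(n-2,n-1)$ at the top.

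Start at the bottom point $1$ and travel upwards. We pass the positions $w,w-1,\dots,n$, each time going up. Then we pass $n-1,n-2,\dots,1$, going alternately down and up. So $K$ is a knot with winding number $w-n+1=d$.

Lemma~\ref{lem:T1} gives $\br P\in\cF_d$, so $\deg K=d$ by parts (1) and (3) of Lemma~\ref{lem:degree}. Lemmas~\ref{lem:h} and~\ref{lem:T2} give $h(P)>0$, which proves the other two claims.
\end{proof}

\begin{cor}
For every odd $w$ there are two annular knots with the same annular Jones polynomial and with wrapping numbers $w$ and $1$.
\end{cor}

\begin{proof}
Take the knot $K$ for $d=1$. Then $J_K(q,z)=v(q)z$ for some $v$. Setting $z=q+q^{-1}$ shows that $v$ is the normalized Jones polynomial of $K\subset S^3$. The core of the solid torus, with $K$ tied into it inside a small ball, has the same polynomial $v(q)z$.
\end{proof}

\section{Equivariant Khovanov homology of twisted periodic knots}\label{sec:twist}

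Fix an odd $w\ge3$, and let $P$ be the tangle \eqref{eq:P} for $d=1$. Let $\Delta^2=(\sigma_1\cdots\sigma_{w-1})^w$ be the full twist. For $r\ge0$, let $K_r$ be the closure of $\Delta^{2r}P$. It is a knot with winding number one, so every $K_r^{(m)}$ is an $m$-periodic knot. By Lemma~\ref{lem:h} all these knots have wrapping number $w$.

\begin{thm}\label{thm:twist}
For every $m$, the equivariant Jones polynomials of $K_r^{(m)}$ do not depend on $r$. For a prime $p$, let $j_r$ be the least $j$ such that $\Kh_{\Z_p}^{*,j}(K_r^{(p)};\F_p)\neq0$, where $\F_p$ is the trivial $\F_p[\Z_p]$-module. Then
\[
j_r=-\tfrac12(w-1)(w+3)\,pr+O(1)\qquad\text{as }r\to\infty.
\]
\end{thm}

We will use the following consequence of the fixed point theorem in \cite[Section~1.2]{SZ} and the Smith inequality, see also \cite{BPS}. For every annular link $L$ and every $j$,
\begin{equation}\label{eq:smith}
\dim\Kh^{*,j}(L^{(p)};\F_p)\ \ge\sum_{pa-(p-1)k=j}\dim\AKh^{*,a,k}(L;\F_p).
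\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
In each copy of $\Delta^2$ there are $(w+1)/2$ strands pointing up and $(w-1)/2$ pointing down, and any two strands cross twice. So each copy has $n_+=(w-1)^2/2$ and $n_-=(w^2-1)/2$. With $\mu=(w-1)(w+3)/2$, this gives
\[
n_+-n_-=1-w,\qquad n_+-2n_-=-\mu.
\]

Adding a positive curl to every strand of $\Delta^2$ gives the $w$-fold parallel of a positive curl. A crossingless $(1,w)$-tangle $Y$ slides through this parallel, so $(-A^3)^w\br{\Delta^2Y}=-A^3\br Y$. Since $\br P\in\cF_1$, we obtain
\[
\br{\Delta^{2r}P}=(-A^3)^{r(1-w)}\br P.
\]
This factor is cancelled by the change in the writhe. Hence the annular Jones polynomial of the closure of $(\Delta^{2r}P)^k$ is independent of $r$ for every $k$. The first claim now follows from Proposition~\ref{prop:trace}.

For the second claim, observe that $\Kh_{\Z_p}^{*,j}(K_r^{(p)};\F_p)$ vanishes exactly when $\Kh^{*,j}(K_r^{(p)};\F_p)$ does. Indeed, a bounded acyclic complex has trivial $\Ext$ groups. Conversely, let $i$ be minimal with $\Kh^{i,j}\ne0$. Then $\Kh^{i,j}_{\Z_p}$ is the space of $\Z_p$-invariants in $\Kh^{i,j}$, which is nonzero in characteristic $p$. Thus $j_r$ is the lowest quantum grading of ordinary Khovanov homology over $\F_p$.

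Every generator of the Khovanov complex of a diagram has quantum grading at least $n_+-2n_--c_0$, where $c_0$ is the number of circles in the smoothing with $|s|=0$. The $0$-smoothing of $\Delta^2$ is $1_w$, so for our diagram of $K_r^{(p)}$ the number $c_0$ does not depend on $r$. Therefore $j_r+\mu pr$ is bounded below.

Since $h(P)>0$, the universal coefficient theorem gives an $a$ with $\AKh^{*,a,w}(K_0;\F_p)\ne0$. The only generator of $C(\Delta^{2r})$ is its $0$-smoothing. Hence $C(\Delta^{2r}P)$ is a shift of $C(P)$ in which the quantum grading is lowered by $\mu r$, and $\AKh^{*,a-\mu r,w}(K_r;\F_p)\ne0$. By \eqref{eq:smith},
\[
j_r\le p(a-\mu r)-(p-1)w,
\]
so $j_r+\mu pr$ is also bounded above.
\end{proof}

\appendix

\section{Properties of the Burau representation}

\begin{lemma}\label{lem:burau}
The operators $A^{-1}\br{\sigma_i}$ on $\TL(3,5)/\cF_1$ form the reduced Burau representation of $B_5$ with parameter $t=A^{-4}$.
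\end{lemma}

\begin{proof}
The quotient is free with basis $\cu_1,\dots,\cu_4$. In it $e_i\cu_j$ equals $\delta\cu_i$ for $j=i$, equals $\cu_i$ for $|i-j|=1$, and vanishes otherwise. Put $v_j=A^{2j}\cu_j$. Then $A^{-1}\br{\sigma_i}=1+A^{-2}e_i$ acts by
\[
v_{i-1}\mapsto v_{i-1}+tv_i,\qquad v_i\mapsto-tv_i,\qquad v_{i+1}\mapsto v_{i+1}+v_i,
\]
and fixes the other basis vectors. These are the reduced Burau matrices.
\end{proof}

\begin{prop}\label{prop:burau}
There is a pure braid $\kappa\in B_5$ such that $\br{\ca_2\,\kappa\,\cu_4}\in\cF_1$ and $I(\alpha_2,\kappa\alpha_4)>0$.
\end{prop}

\begin{proof}
Let $N\subset B_5$ be the kernel of the reduced Burau representation. It is nontrivial by \cite{Big}. Let $\kappa\in N$. Taking determinants shows that $\kappa$ has exponent sum zero, and setting $t=1$ shows that it is pure. By Lemma~\ref{lem:burau},
\[
\br{\ca_2\,\kappa\,\cu_4}\equiv\ca_2\cu_4\equiv0\pmod{\cF_1}.
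\]
It remains to find $\kappa\in N$ with $I(\alpha_2,\kappa\alpha_4)>0$.

Suppose that there is none. The group $B_5$ acts transitively on ordered pairs of disjoint arcs with four distinct endpoints, and $N$ is normal. Hence $I(\beta,\kappa\alpha)=0$ for every such pair $(\alpha,\beta)$ and every $\kappa\in N$.

Fix $\kappa\in N$ and $i$. Choose three arcs $\beta_1,\beta_2,\beta_3$ forming a triangle which encloses $\alpha_i$ and has the other three punctures as vertices. Give the interior of the punctured disk a complete hyperbolic metric of finite area. Geodesic representatives realize all geometric intersection numbers simultaneously. So the geodesics of $\alpha_i$ and $\kappa\alpha_i$ both miss the geodesic triangle. They therefore lie in a disk whose only punctures are their two common endpoints, and so they are isotopic.

Thus $\kappa$ fixes every $\alpha_i$ and commutes with every $\sigma_i$. The center of $B_5$ is generated by the full twist, whose exponent sum is nonzero. Hence $\kappa=1$. This contradicts $N\neq1$.
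\end{proof}

\begin{thebibliography}{AGW15}

\bibitem[APS04]{APS} M. M. Asaeda, J. H. Przytycki and A. S. Sikora, \emph{Categorification of the Kauffman bracket skein module of $I$-bundles over surfaces}, Algebr. Geom. Topol. \textbf{4} (2004), 1177--1210.

\bibitem[AGW15]{AGW} D. Auroux, J. E. Grigsby and S. M. Wehrli, \emph{Sutured Khovanov homology, Hochschild homology, and the Ozsv\'ath--Szab\'o spectral sequence}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7103--7131.

\bibitem[Big99]{Big} S. Bigelow, \emph{The Burau representation is not faithful for $n=5$}, Geom. Topol. \textbf{3} (1999), 397--404.

\bibitem[BPS18]{BPS} M. Borodzik, W. Politarczyk and M. Silvero, \emph{Khovanov homotopy type, periodic links and localizations}, arXiv:1807.08795.

\bibitem[DZ25]{DZ} B. Daniels and M. Zhang, \emph{On the categorified wrapping number conjecture}, preprint, 2025.

\bibitem[EKT03]{EKT} S. Eliahou, L. H. Kauffman and M. B. Thistlethwaite, \emph{Infinite families of links with trivial Jones polynomial}, Topology \textbf{42} (2003), 155--169.

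\bibitem[GW10]{GW} J. E. Grigsby and S. M. Wehrli, \emph{Khovanov homology, sutured Floer homology and annular links}, Algebr. Geom. Topol. \textbf{10} (2010), 2009--2039.

\bibitem[HP95]{HP} J. Hoste and J. H. Przytycki, \emph{The $(2,\infty)$-skein module of Whitehead manifolds}, J. Knot Theory Ramifications \textbf{4} (1995), 411--427.

\bibitem[KS02]{KS} M. Khovanov and P. Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem[LP93]{LP} D. D. Long and M. Paton, \emph{The Burau representation is not faithful for $n\ge6$}, Topology \textbf{32} (1993), 439--447.

\bibitem[Mar23]{Mar} G. Martin, \emph{Annular Khovanov homology and meridional disks}, J. Knot Theory Ramifications \textbf{32} (2023).

\bibitem[Moo91]{Moo} J. A. Moody, \emph{The Burau representation of the braid group $B_n$ is unfaithful for large $n$}, Bull. Amer. Math. Soc. \textbf{25} (1991), 379--384.

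\bibitem[Mur88]{Mur} K. Murasugi, \emph{Jones polynomials of periodic links}, Pacific J. Math. \textbf{131} (1988), 319--329.

\bibitem[Pol15]{Pol1} W. Politarczyk, \emph{Equivariant Khovanov homology of periodic links}, arXiv:1504.00376.

\bibitem[Pol17]{Pol2} W. Politarczyk, \emph{Equivariant Jones polynomials of periodic links}, J. Knot Theory Ramifications \textbf{26} (2017), 1741007.

\bibitem[Prz89]{Prz} J. H. Przytycki, \emph{On Murasugi's and Traczyk's criteria for periodic links}, Math. Ann. \textbf{283} (1989), 465--478.

\bibitem[Rob13]{Rob} L. P. Roberts, \emph{On knot Floer homology in double branched covers}, Geom. Topol. \textbf{17} (2013), 413--467.

\bibitem[SZ18]{SZ} M. Stoffregen and M. Zhang, \emph{Localization in Khovanov homology}, arXiv:1810.04769.

\bibitem[Tra90]{Tra} P. Traczyk, \emph{$10_{101}$ has no period $7$: a criterion for periodic links}, Proc. Amer. Math. Soc. \textbf{108} (1990), 845--846.

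\bibitem[XZ19]{XZ} Y. Xie and B. Zhang, \emph{Instanton Floer homology for sutured manifolds with tangles}, arXiv:1907.00547.

\end{thebibliography}

\end{document}
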